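# Semifir monoid rings: a counterexample to Dicks' conjecture and a universality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dicks conjectured that the monoid ring $DM$ over a division ring $D$ is a semifir only if $M$ is a direct limit of free products of free monoids and free groups. We disprove this: the ring of a monoid constructed by Cedó in 1989 is a semifir for every $D$. We then show that no condition on $M$ alone can replace the conjectured one. For every finitely presented ring $\Lambda$ there is a submonoid $M$ of a free group such that $DM$ is a semifir exactly when $\Lambda$ has no matrix representation over $D$. In particular, the property depends on the characteristic, which answers a question of Bergman.

## 1. Introduction

A ring is a *semifir* if its finitely generated left (equivalently, right) ideals are free of unique rank. It is a *fir* if this holds for all one-sided ideals. Throughout, $D$ is a division ring.

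### Previous results

The ring $DM$ is a fir exactly when $M$ is the free product of a free monoid and a free group (Wong [14]). For a group $M$, it is a semifir exactly when $M$ is locally free (Dicks–Menal [8]). Dicks conjectured that $DM$ is a semifir exactly when $M$ is a direct limit of free products of free monoids and free groups [9].

Menal, Dicks–Schofield and Cedó found necessary conditions on $M$; see [4, §2]. Cedó [6] constructed a monoid that satisfies all of them but is not such a direct limit. Bergman [4] proved that the rings of this monoid and of a variant are semifirs in a graded sense. He left open whether they are semifirs. He also asked whether the $n$-fir property of $DM$, which is the semifir condition for ideals with at most $n$ generators, is independent of $D$ [4, §11.1].

Avramidi and Delzant [3] have since found non-free hyperbolic groups whose group algebras are $n$-firs for a given $n$. As far as I know, Dicks' conjecture and the dependence of the semifir property on $D$ have remained open.

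### New results

Let $L$ be a finitely generated free monoid. Let $z\in L$ be *primitive*, that is, part of a basis of the free group on the same letters. Put
$$M^0=M^0(z)=\langle L,x,y\mid xy=yxz\rangle .$$
This monoid has two endomorphisms
$$\varphi:y\mapsto xy,\qquad \psi:x\mapsto yx,$$
each fixing the other generators. Let $\omega=(\omega_0,\omega_1,\dots)$ be a sequence in $\{\varphi,\psi\}$ in which both maps occur infinitely often. Define
$$M(z,\omega)=\varinjlim\bigl(M^0\xrightarrow{\omega_0}M^0\xrightarrow{\omega_1}\cdots\bigr).$$

Cedó's monoid is the case where $z$ is the only letter of $L$ and $\omega$ alternates. Bergman's variant takes instead for $L$ the infinite cyclic group on the letter $z$. We call this the *invertible case*, and allow it in §§2–4. Neither monoid is a direct limit of free products of free monoids and free groups [4, §5].

**Theorem A.** *For every $D$, the monoid rings of Cedó's monoid and of Bergman's variant are semifirs. Hence Dicks' conjecture is false.*

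**Theorem B.** *There are a fixed sequence $\omega$ and an algorithm converting each finite presentation of a ring $\Lambda$ into a primitive word $z$, with the following property. For $M_\Lambda=M(z,\omega)$ and every $D$, these conditions are equivalent:*

1. *$DM_\Lambda$ is a semifir.*
2. *$DM_\Lambda$ is left semihereditary.*
3. *$DM_\Lambda$ has weak dimension at most $1$.*
4. *There is no unital homomorphism $\Lambda\to \mathrm{Mat}_r(D)$ with $r\ge1$.*

**Corollary C.**

(a) *Let $\mathcal C$ be a set of characteristics that is finite or contains $0$. There is a monoid $M$ such that $DM$ is a semifir exactly when $\operatorname{char}D\in\mathcal C$.*

(b) *There is a monoid whose ring is a semifir over every commutative field, but not over every division ring.*

(c) *For the sequence $\omega$ of Theorem B, no algorithm decides from $z$ whether $\mathbb QM(z,\omega)$ is a semifir.*

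For example, $\Lambda=\mathbb Z/2$ gives a monoid $M$ for which $\mathbb QM$ is a semifir and $\mathbb F_2M$ is not. So the known necessary conditions are not sufficient, and Bergman's independence question has a negative answer for all large $n$.

Section 3 reduces the weak dimension to a problem about tensors attached to the word $z$. Section 5 shows that this problem encodes all finitely presented rings. Sections 4 and 6 prove that projective modules are free.

The tools include Fox calculus, Lewin's Schreier bases [11], Waldhausen's Mayer–Vietoris presentations [13], and von Staudt's constructions (compare [10]). In rank one, the graph flows of §5 resemble the on-shell diagrams of [2].

## 2. Preliminaries

### 2.1. The monoids

Adian [1] proved that a monoid with one relation $u=v$ embeds in the group with the same presentation, provided $u,v$ are nonempty words with different first letters and different last letters. For $M^0$, this group $G$ is free, because $z$ is primitive. The embedding in the invertible case is in [4, §4].

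The maps $\varphi,\psi$ extend to automorphisms of $G$. So $M=M(z,\omega)$ is an increasing union of copies $M_n=\langle L,x_n,y_n\rangle$ of $M^0$ inside $G$, with
$$
\begin{aligned}
x_n&=x_{n+1},& y_n&=x_ny_{n+1}&&\text{if }\omega_n=\varphi,\\
y_n&=y_{n+1},& x_n&=y_nx_{n+1}&&\text{if }\omega_n=\psi.
\end{aligned}
$$
Let $N$ be the union of the free monoids $\langle x_n,y_n\rangle$. Since both maps occur infinitely often, these formulas and the defining relation give
$$x_nz\in N,\qquad y_nz^{-1}\in N\qquad\text{for all }n. \tag{1}$$

### 2.2. Standard facts

The monoid ring of a free product of a free monoid and a free group is a fir [7]. Over a fir, invertible column operations make the nonzero entries of any row right linearly independent. Also, every one-sided invertible matrix over a fir extends to an invertible matrix.

By the Malcev–Neumann theorem, $DG$ embeds in a division ring. By Jøndrup's lemma [9, Lemma 1.9], finitely generated flat modules over a subring of a division ring are projective. So $DM$ is semihereditary whenever it has weak dimension at most $1$.

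All our rings map onto $D$, so free modules have unique rank. A left invertible matrix is *completable* if it consists of columns of an invertible matrix. This is equivalent to freeness of its cokernel on column vectors. Finitely generated stably free modules, on either side, are all free exactly when all left invertible matrices are completable.

Two matrices are *equivalent* if they are related by multiplication by invertible matrices and by moves $\Theta\leftrightarrow\Theta\oplus1$. Equivalence preserves left invertibility and completability.

### 2.3. Fox calculus

Let $F$ be the ring over $D$ of a free monoid, possibly with a letter inverted. Let $A$ be a right and $B$ a left $F$-module.

Write $\tau\in A\otimes_DB$ as $\mathbf a\otimes\mathbf b=\sum_{i=1}^r a_i\otimes b_i$ with $r$ minimal. We call $r$ its *rank*. The spans of the row $\mathbf a$ and the column $\mathbf b$ are its *left* and *right supports*. For words $u,v$, put $\tau(u\otimes v)=\mathbf au\otimes v\mathbf b$.

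With $e$ ranging over the letters, define
$$C(A,B)=\bigoplus_e(A\otimes_DB)\,de,\qquad \partial(\tau\,de)=\tau(e\otimes1)-\tau(1\otimes e).$$
For a positive word $u$, put
$$\tau\,du=\sum_{u=u'eu''}\tau(u'\otimes u'')\,de.$$
Then $\partial(\tau\,du)=\tau(u\otimes1)-\tau(1\otimes u)$.

Write $a\,du\,b=(a\otimes b)\,du$, and extend linearly to polynomials and matrices. The Leibniz rule reads
$$a\,d(fg)\,b=a\,df\,(gb)+(af)\,dg\,b.$$

**Lemma 1.** *Let $\xi$ be an $l\times m$ matrix with independent columns over the ring $F$ of a free monoid. Let $a$ be the row of standard generators of $A=F^l/\xi F^m$. If $b\in B^m$ satisfies $\xi b=0$ and $a\,d\xi\,b=0$, then $b=0$. The left–right mirror statement also holds.*

*Proof.* The module $A$ has the free resolutions $\xi:F^m\to F^l$ and $\partial:C(A,F)\to A\otimes_DF$. The maps $f\mapsto-a\,d\xi\,f$ in degree one and $f\mapsto a\otimes f$ in degree zero form a comparison map. So $b\mapsto-a\,d\xi\,b$ is an isomorphism between the two resulting descriptions of $\operatorname{Tor}_1^F(A,B)$. ∎

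## 3. Weak dimension and stable freeness

**Definition.** A *cycle* for $z$ over $D$ is a nonzero tensor $\tau\in A\otimes_DB$, for some right and left $DL$-modules $A$ and $B$, such that
$$\tau\,dz=0,\qquad \operatorname{rk}\tau(1\otimes z)=\operatorname{rk}\tau .$$
It is *tight* if $z$ acts idempotently on $A$ and $B$ and fixes both supports of $\tau$ pointwise.

Applying $\partial$ shows that a cycle satisfies $\tau(z\otimes1)=\tau(1\otimes z)$. So $z$ is injective on both its supports. A single letter has no cycle.

**Proposition 2.** *Let $M=M(z,\omega)$. If $z$ has no cycle over $D$, then $DM$ has weak dimension at most $1$. If $z$ has a tight cycle, then the weak dimension exceeds $1$.*

*Proof.* Put $\rho=xy-yxz$ and $E=\mathbb ZM^0$. The presentation of $M^0$ gives the standard exact sequence of bimodules
$$E\otimes E\xrightarrow{d\rho}\bigoplus_eE\otimes E\longrightarrow E\otimes E\longrightarrow E\longrightarrow0 .$$
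The first map is injective, because $d\rho\ne0$ and $\mathbb Z[G\times G^{\mathrm{op}}]$ is a domain. The sequence splits as a sequence of right modules. Tensoring over $E$ with a left $DM^0$-module $B$ therefore gives a free $DM^0$-resolution of $B$.

Hence $\operatorname{Tor}_2^{DM^0}(A,B)$ is the group of $\tau\in A\otimes_DB$ with $\tau\,d\rho=0$. Explicitly,
$$\tau(x\otimes1)=\tau(1\otimes xz),\qquad \tau(y\otimes z)=\tau(1\otimes y),\qquad \tau(yx\otimes1)\,dz=0. \tag{2}$$

For $DM$-modules, $\operatorname{Tor}_2^{DM}(A,B)$ is the direct limit of these groups. Since $\varphi(\rho)=x\rho$ and $\psi(\rho)=y\rho$, the transition maps are $\tau\mapsto\tau(g_n\otimes1)$. Here $g_n=x_n$ if $\omega_n=\varphi$, and $g_n=y_n$ if $\omega_n=\psi$.

Suppose $(\tau_n)$ represents a nonzero class. The right supports decrease. Discarding initial terms, we may assume that they all equal one space $W$, of dimension $r>0$.

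At a step with $\omega_n=\varphi$, the tensor $\tau_{n+1}=\tau_n(1\otimes x_nz)$ has rank $r$. So $z$ is injective on $W$. The first two equations of (2) now show that the left support of each $\tau_n$ is stable under $x_n$ and $y_n$. Thus all the left supports equal one space, on which each $g_n$ is bijective.

Choose $n$ with $\omega_n=\varphi$ and $\omega_{n+1}=\psi$. Then $x_n=g_n$ and $y_n=g_ng_{n+1}$, so $\tau_n(y_nx_n\otimes1)$ has rank $r$. By the third equation of (2), it is a cycle. This proves the first assertion.

Given a tight cycle $\tau$, let every $x_n$ and $y_n$ act on $A$ and $B$ as $z$ does. This defines $DM$-modules. The tensor $\tau$ satisfies (2) at every stage and is fixed by the transition maps. So $\operatorname{Tor}_2^{DM}(A,B)\ne0$. ∎

Put $F=D[\langle x\rangle*L]$ and $w=xz$. Then $DM^0$ is obtained from $F$ by adjoining $y$ with $xy=yw$.

A *linear system* is a finite column $\Theta$ of elements, called rows, of the free left $F$-module $P$ on
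$$b_1,\dots,b_n,\ c_1,\dots,c_r\qquad(r\le n).$$
It stands for the matrix over $DM^0$ obtained by substituting $c_i=yb_i$.

Every matrix is equivalent to a linear system. Indeed, a term $fygb_i$ with $f\in F$ can be replaced by $fyb'$ after adjoining a generator $b'$ and the row $b'-gb_i$.

For $s\in D[t]^r$, write $s(w)b=\sum s_i(w)b_i$ and $s(x)c=\sum s_i(x)c_i$. Over $DM^0$ we have
$$s(x)c=y\,s(w)b. \tag{3}$$

**Proposition 3.** *Finitely generated projective $DM(z,\omega)$-modules are stably free.*

*Proof.* Such modules are induced from a finite stage. So it suffices to give a finite resolution, by finitely generated free modules, of each finitely presented left module $Y$ over $R=DM^0$.

Present $Y$ by a linear system $\Theta$. Put
$$S=\{s\in D[t]^r:s(w)b=0\text{ in }Y\},\qquad Q=D[t]^r/S,$$
$$Z=P/(F\Theta+FS(w)b+FS(x)c).$$
The formulas $i(s)=s(w)b$ and $j(s)=s(x)c$ define maps $Q\to Z$. The map $i$ is injective, because its composite to $Y$ is. We claim that
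$$0\to R\otimes_{D[x]}Q\to R\otimes_FZ\to Y\to0,\qquad f\otimes u\mapsto fy\otimes i(u)-f\otimes j(u),$$
is exact. Only injectivity needs proof.

Grade $R=\bigoplus R_k$ by degree in $y$. Then $R_{k+1}=R_k\otimes_{D[t]}F$, with $t$ acting as $x$ on $R_k$ and as $w$ on $F$. Since $F$ is right free over $D[x]$, each $R_k$ is right free over $F$ and over $D[x]$. On top-degree terms our map is $1\otimes i$, which is therefore injective.

Now $Q$ has a finite free resolution over $D[x]$, and $Z$ has one over the fir $F$. Induction to $R$ is exact, so the sequence gives the required resolution of $Y$. ∎

Combining these results with §2.2 gives the criterion we shall use.

**Corollary 4.** *If $z$ has no cycle over $D$, and finitely generated stably free $DM(z,\omega)$-modules are free, then $DM(z,\omega)$ is a semifir.*

## 4. Proof of Theorem A

In this section $z$ is the only letter of $L$. An exponent $\epsilon$ is $1$, or $\pm1$ in the invertible case.

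**Lemma 5.** *Let $\alpha,\beta,\gamma,\delta$ be matrices over $D$ with $s$ columns, where $\alpha$ and $\delta$ have rank $s$. If*
$$\Theta=\begin{pmatrix}\alpha-\beta xz\\ \gamma y-\delta z\end{pmatrix}$$
*is left invertible over $DM^0$, then it is completable.*

*Proof.* Use induction on $s$, the case $s=0$ being trivial. Scalar row operations turn the upper block into blocks $I-\beta_1xz$ and $\beta_2xz$. They turn the lower block into $\gamma_1y-Iz$ and $\gamma_2y$.

If $\beta_1$ is singular or $\beta_2\neq0$, scalar operations make an upper row a nonzero scalar row. Assume this is not so. If $\gamma_1$ is singular or $\gamma_2\ne0$, some scalar combination of lower rows is $\lambda z$ with $\lambda\ne0$. Adding $x\lambda z$ to the upper row $\lambda\beta_1^{-1}(I-\beta_1xz)$ again gives a nonzero scalar row.

In both cases, a scalar column operation makes that row $(1,0,\dots,0)$. Clear the first column, and delete this row and column. The remaining matrix satisfies the hypotheses with $s-1$ columns.

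It remains to exclude the case where $\beta_1,\gamma_1$ are invertible and $\beta_2,\gamma_2$ vanish. Put
$$\hat y=\beta_1\gamma_1^{-1}\beta_1^{-1},\qquad \hat z=\gamma_1\hat y,\qquad \hat x=\hat z^{-1}\beta_1^{-1}.$$
Then $\hat y\hat x=\hat z\hat x\hat y$. So the rule $e\cdot v=v\hat e$ makes the row space $D^s$ a left $DM^0$-module. The matrix $\Theta$ annihilates the column of its standard basis vectors. This contradicts left invertibility. ∎

A letter has no cycle. By Corollary 4, it suffices to show that every surjection of right modules $\pi:(DM)^n\to Y=(DM)^b$ has free kernel.

**Step 1: a chain of submodules.** A *monomial* of $Y$ is a standard basis vector times an element of $M$. Call a finite list $\Omega$ of monomials *connected* if it begins with the standard basis, and each later member lies in $mNz^\epsilon$ for an earlier member $m$. Every finite subset of $Y$ lies in $\Omega\,DN$ for some connected $\Omega$.

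Starting from $Z_0=\pi((DN)^n)$, form a chain
$$Z_j=Z_{j-1}+e_jDN,\qquad e_j\in Z_{j-1}z^{\epsilon_j},\qquad e_j\notin Z_{j-1}.$$
Since $\pi$ is onto, finitely many steps reach a module containing the standard basis. That module lies in $\Omega\,DN$ for a connected $\Omega$. Adjoin the members of $\Omega$ in order, skipping those already present. The chain then ends with $Z_k=\Omega\,DN$.

Only finitely many equations were used, so they all hold at one stage of the direct limit. Work from now on at that stage, and write $R=DM^0$, $Y=R^b$ and $H=D\langle x,y\rangle$. Redefine
$$Z_j=\pi(H^n)+e_1H+\dots+e_jH,\qquad Z=Z_k=\Omega H.$$
We retain the information that
$$e_j\notin Z_{j-1}\,DN. \tag{4}$$
The map $\pi$ is already onto at this stage, so it suffices to show that its kernel is free here.

**Step 2: a presentation of $Y$.** By [4, §4], normal forms in $M^0$ are the words avoiding $yxz$. In the invertible case they also avoid $xyz^{-1}$, $zz^{-1}$ and $z^{-1}z$.

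Induction along $\Omega$ shows that the monomials of $Z$ are closed under taking prefixes of normal forms. Thus $Z$ is free over $H$ on those of its monomials whose normal form is empty or ends in $z^\epsilon$.

Put $E=\{u\in Z:uz\in Z\}$, and define
$$\nabla u=u\otimes z-uz\otimes1\in Z\otimes_HR\qquad(u\in E).$$
The map $\nabla$ vanishes on $Zyx$. The space $E$ is spanned by monomials, and those outside $Zyx$ correspond bijectively to the basis monomials $mz^\epsilon$ of $Z$. Their images under $\nabla$ are unit multiples of $mz^\epsilon\otimes1-m\otimes z^\epsilon$. By triangularity, $\nabla$ induces an isomorphism
$$(E/Zyx)\otimes_DR\ \cong\ \ker(Z\otimes_HR\to Y). \tag{5}$$

**Step 3: a Schreier basis.** Map $H^{n+k}$ onto $Z$ using $\pi$ and the $e_j$. The kernel $J$ is a direct summand, since $Z$ is free.

Well-order the monomials of $H^{n+k}$ first by the index of the basis vector, then by length, then lexicographically. Call a monomial *standard* if its image is not in the span of the images of smaller monomials. The standard monomials are closed under prefixes and define a $D$-linear section $\sigma:Z\to H^{n+k}$. We have $\sigma(Z_j)\subseteq H^{n+j}$, and $\sigma(e_j)$ is the $(n+j)$th basis vector.

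By Lewin's theorem [11], $J$ has as a basis the elements $m-\sigma(\bar m)$, where $m$ is nonstandard and all its proper prefixes are standard. For $a\in\{x,y\}$ and $v\in Z$, the element
$$f_a(v)=\sigma(v)a-\sigma(va)$$
is a scalar combination of those basis elements for which $m$ ends in $a$.

**Step 4: the kernel.** Lift $\nabla$ to $\tilde\nabla u=\sigma(u)z-\sigma(uz)\in R^{n+k}$. Define $u_j\in E$ by $u_jz=e_j$ if $\epsilon_j=1$, and by $u_j=e_j$ if $\epsilon_j=-1$. Let $U$ be their span.

The $\tilde\nabla u_j$ extend the standard basis of $R^n$ to a basis of $R^{n+k}$. Hence
$$\ker\pi\cong\ker(R^{n+k}\to Y)\big/\tilde\nabla(U)R.$$
Put $V=\{v\in Z:vyx\in U\}$. It is finite-dimensional, since multiplication by $yx$ is injective. By (5), $\ker\pi$ is the direct sum of a free module and the cokernel of the split injection
$$\Theta:V\otimes_DR\to J\otimes_HR,\qquad v\mapsto\tilde\nabla(vyx).$$
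Using $yxz=xy$, we compute
$$\tilde\nabla(vyx)=f_y(vx)-f_y(v)\,xz+f_x(v)\,y-f_x(vy)\,z.$$
So $\Theta$ has the shape in Lemma 5, with $\alpha(v)=f_y(vx)$ and $\delta(v)=f_x(vy)$. We check that these two maps are injective.

Let $0\ne v\in V$, and let $j$ be the largest index of a $u_j$ occurring in $vyx$. Suppose $\epsilon_j=1$. Then $vyx\in Z_{j-1}$, and $vxy\in e_j\lambda+Z_{j-1}$ for some $\lambda\in D^\times$.

The second relation shows that $\sigma(vxy)$ has a nonzero constant term, so $f_y(vx)\ne0$. If $f_x(vy)=0$, then $\sigma(vy)x\in H^{n+j-1}$, and hence $vy\in Z_{j-1}$. By (1), this gives $vxy=vy\cdot xz\in Z_{j-1}DN$, contradicting (4).

For $\epsilon_j=-1$, interchange $x$ and $y$ and replace $z$ by $z^{-1}$. Lemma 5 now shows that $\ker\pi$ is free. This proves Theorem A. ∎

## 5. Encoding rings by words

### 5.1. From graphs to words

Fix $r\ge1$. A *circuit* is a family $\mathbf a_1,\dots,\mathbf a_k$ of rows of $r$ vectors, with sum zero, such that the entries of any $k-1$ of the rows are linearly independent.

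A *white family* of tensors has the form $(\mathbf a_j\otimes\mathbf b)_j$, where $(\mathbf a_j)$ is a circuit and $\mathbf b$ is a column of independent vectors. A *black family* is the mirror notion.

Let $\Gamma$ be a finite connected bipartite multigraph, with white and black vertices, all of degree at least $2$. A *flow* over $D$ assigns tensors of a common rank $r\ge1$ in some $A\otimes_DB$ to the edges, so that the tensors at each vertex form a family of its colour.

Define the *white $k$-tuple* of words recursively. For $k=2$ it is $(s,s)$. For $k\geq 3$ it is
$$(h_1,\dots,h_k)=(s,\ seg_2,\ \dots,\ seg_{k-1},\ seg_kee),$$
where $(g_2,\dots,g_k)$ is the white $(k-1)$-tuple and $s,e$ are new letters. The *black $k$-tuple* consists of the reversed words.

**Lemma 6.** *Let $(h_1,\dots,h_k)$ be the white $k$-tuple.*

(a) *Suppose the tensors $\tau_j$ and $\tau_j(h_j\otimes h_j)$ all have rank $r$, and $\sum\tau_j\,dh_j=0$. Then the $\tau_j(1\otimes h_j)$ form a white family.*

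(b) *Given circuits $(\mathbf a_j)$ and $(\mathbf a'_j)$ in a right $D$-space $A$, the letters can act on $A$ so that $\mathbf a_jh_j=\mathbf a'_j$ for each $j$, and*
$$\sum_j\ \sum_{h_j=ucv}\mathbf a_ju=0\qquad\text{for each letter }c.$$

*Proof.* (a) Applying $1\otimes s$ to the coefficient of $ds$ gives $\sum\tau_j(1\otimes h_j)=0$. This settles $k=2$.

For $k\ge3$, put $\tau'_j=\tau_j(se\otimes1)$ for $2\le j<k$, and $\tau'_k=\tau_k(se\otimes ee)$. These tensors satisfy the hypotheses for $(g_j)$. By induction, $\sum\tau'_j(1\otimes g_j)=0$, and their left supports span a space of dimension $(k-2)r$.

Applying $se\otimes1$ to the coefficient of $ds$ now gives $\tau_1(se\otimes1)=0$. So on the sum of the left supports of the $\tau_j$, the map $se$ has kernel of dimension at least $r$ and image of dimension $(k-2)r$. That sum therefore has dimension at least $(k-1)r$.

The tensors $\tau_j(1\otimes h_j)$ have these same left supports and sum to zero. So each support lies in the sum of the others, and any $k-1$ of them are independent. It follows that the right support of each tensor is the sum of the other right supports. All right supports are thus equal, and the family is white.

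(b) Let $s$ send $\mathbf a_j$ to $\mathbf a'_j$. The equation for $s$ is $\sum\mathbf a_j=0$. This settles $k=2$.

For $k\ge3$, let $e$ kill $\mathbf a'_1$ and negate $\mathbf a'_j$ for $j\ge3$. Then $(\mathbf a'_je)_{j\ge2}$ is a circuit. By induction, the words $g_j$ can send it to the circuit
$$(\mathbf a'_2,\dots,\mathbf a'_{k-1},\ \mathbf a'_1+\mathbf a'_k),$$
with the equations for their letters satisfied. Finally, $(\mathbf a'_1+\mathbf a'_k)ee=\mathbf a'_k$, and the equation for $e$ is
$$\sum_{j\ge2}\mathbf a'_j+(\mathbf a'_1+\mathbf a'_k)-\mathbf a'_k=0.$$
Extend all the maps arbitrarily to $A$. ∎

Choose a null-homotopic closed walk in $\Gamma$ that traverses each edge once in each direction. To obtain one, detach one end of every edge outside a spanning tree and walk around the resulting tree.

Give each vertex of degree $k$ a $k$-tuple of its colour, using disjoint alphabets. Follow the walk, and at the $j$th visit to a vertex write down its $j$th word. Call the product $z_\Gamma=p_1\cdots p_m$, where $p_i$ is the word written at the $i$th visit of the whole walk.

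**Proposition 7.** *If $z_\Gamma$ has a cycle over $D$, then $\Gamma$ has a flow over $D$. If $\Gamma$ has a flow over $D$, then $z_\Gamma$ has a tight cycle.*

*Proof.* For any tensor $\tau$, put
$$\tau_i=\tau(p_1\cdots p_{i-1}\otimes p_{i+1}\cdots p_m).$$
The alphabets are disjoint. So $\tau\,dz_\Gamma=0$ exactly when, for each vertex, the sum of $\tau_i\,dp_i$ over its visits vanishes.

Suppose $\tau$ is a cycle. Then $\tau_i$ and $\tau_i(p_i\otimes p_i)$ have the same rank as $\tau$. Also,
$$\tau_i(p_i\otimes1)=\tau_{i+1}(1\otimes p_{i+1}),$$
with indices read cyclically. Assign to each edge this common tensor for its traversal from black to white. Lemma 6(a) and its mirror image show that this is a flow.

Conversely, take a flow. At each black vertex $u$, choose a basis $\mathbf a_u$ of the common left support. At each white vertex $v$, choose a basis $\mathbf b_v$ of the common right support. An edge from $u$ to $v$ carries $\mathbf a_u\mu\otimes\mathbf b_v$ for an invertible matrix $\mu$.

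Let the letters of $v$ act on $B$ as a projection onto the span of $\mathbf b_v$. Let them act on $A$ by Lemma 6(b), so that the word of each visit sends the row $\mathbf a_u\mu$ of the arrival edge to that of the departure edge. At black vertices use the mirror construction.

Let $f_i$ be the tensor on the edge traversed after visit $i$, with $f_0=f_m$. By construction,
$$f_{i-1}(p_i\otimes1)=f_i(1\otimes p_i).$$
The word $p_{i+1}\cdots p_mp_1\cdots p_i$ acts on each support of $f_i$ through the product of the matrices $\mu^{\pm1}$ along the walk. This action is the identity, because the walk is null-homotopic.

Take $\tau=f_0$. The last two facts give $\tau(p_1\cdots p_i\otimes p_{i+1}\cdots p_m)=f_i$. Hence $\tau_i=f_{i-1}$ at white visits and $\tau_i=f_i$ at black visits. The equations in Lemma 6(b) now give $\tau\,dz_\Gamma=0$.

The word $z_\Gamma$ contains letters of both colours, so it has rank at most $r$ on $A$ and on $B$. It fixes the $r$-dimensional supports of $\tau$, so it acts idempotently. ∎

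### 5.2. From rings to graphs

**Proposition 8.** *From a finite presentation of a ring $\Lambda$ one can construct a graph $\Gamma$, with a white vertex of degree $4$, that has a flow over $D$ exactly when there is a homomorphism $\Lambda\to\mathrm{Mat}_r(D)$ for some $r\ge1$.*

*Proof.* By naming subexpressions, present $\Lambda$ with finitely many symbols, including the constants $0$ and $1$, and relations of the form $\kappa=\lambda\mu+\nu$. Include the relations $\lambda=\lambda1+0$ and $\lambda=1\lambda+0$ for each symbol $\lambda$.

*A configuration of subspaces.* Consider $r$-dimensional subspaces $P_{\mu\nu},I_\lambda,J$ of a right $D$-space, indexed by these symbols. The *frame condition* requires $P_{00},I_0,J$ to have jointly independent bases $\mathbf o,\mathbf i,\mathbf j$, with $\mathbf o+\mathbf i+\mathbf j$ a basis of $P_{11}$. Impose also the inclusions
$$
\begin{gathered}
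P_{\mu\nu}\subseteq P_{00}+I_0+J,\qquad P_{00}\subseteq P_{\mu\nu}+I_0+J,\\
I_\lambda\subseteq I_0+J,\qquad I_0\subseteq I_\lambda+J,\\
P_{\mu\nu}\subseteq P_{\mu\mu}+J,\qquad P_{\mu\nu}\subseteq P_{\nu\nu}+I_0,\\
P_{\mu\kappa}\subseteq P_{0\nu}+I_\lambda\quad\text{for each relation }\kappa=\lambda\mu+\nu .
\end{gathered}
$$
The first three lines say that $P_{\mu\nu}$ and $I_\lambda$ have bases
$$\mathbf o+\mathbf iX_\mu+\mathbf jY_\nu\quad\text{and}\quad\mathbf i+\mathbf jZ_\lambda$$
for some $r\times r$ matrices $X_\mu,Y_\nu,Z_\lambda$. Here $X_0=Y_0=Z_0=0$ and $X_1=Y_1=1$. The last line says that $Y_\kappa=Z_\lambda X_\mu+Y_\nu$. The added relations force $X_\lambda=Y_\lambda=Z_\lambda$. So a configuration exists exactly when $\Lambda$ maps to $\mathrm{Mat}_r(D)$.

*The graph.* First form a graph with the following nodes:

- one black node for each named subspace;
- two white nodes for each inclusion $U\subseteq U_1+\dots+U_l$, each joined once to $U$ and twice to each $U_i$;
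- two white *frame nodes*, each joined once to $P_{00},I_0,J,P_{11}$.

Replace every non-frame node of degree $k$ by a polygon with $2k$ vertices of alternating colours. The $k$ vertices of the original colour each receive one original edge. This gives $\Gamma$.

*A flow gives a configuration.* Summing the vertex equations around a polygon with alternating signs shows that its external tensors sum to zero. For a black node, these tensors also have a common left support. Take this support as the corresponding subspace. The white nodes give the inclusions, and a frame node gives the frame condition.

*A configuration gives a flow.* Replace the configuration by the direct sum of two copies of itself, with corresponding bases $\mathbf a_U$. Each inclusion is expressed by coefficient matrices of the form
$$\begin{pmatrix}m&0\\0&m\end{pmatrix}=\begin{pmatrix}m&1\\1&0\end{pmatrix}+\begin{pmatrix}0&-1\\-1&m\end{pmatrix}.$$
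Both summands are invertible. So each white node has a relation $\sum\mathbf a_U\mu=0$, with one invertible matrix $\mu$ for each of its edges. This also holds for the frame nodes.

Fix an independent column $\mathbf b$. For each pair of white nodes, put the tensors $\mathbf a_U\mu\otimes\mathbf b$ on the edges of one and their negatives on the edges of the other. The tensors then sum to zero at every node.

It remains to fill in the polygons. At a black node, write the external tensors as $\mathbf a\otimes\mathbf b_j$. Enlarge $B$ by a new independent column $\mathbf c_0$, and put $\mathbf c_j=\mathbf c_0+\mathbf b_1+\dots+\mathbf b_j$. Give the $j$th trivalent vertex the black family
$$\mathbf a\otimes\mathbf c_{j-1},\qquad \mathbf a\otimes\mathbf b_j,\qquad -\mathbf a\otimes\mathbf c_j.$$
Each bivalent vertex receives two opposite tensors, as required. Treat white polygons symmetrically. ∎

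Let $z=z_1z_2$, where $z_1,z_2$ are copies of $z_\Gamma$ in disjoint alphabets. This is the word of Theorem B.

It is primitive. Indeed, the words of a white $4$-tuple are $s$ and three words beginning $ses'$, and the letters $s,s'$ occur nowhere else. After replacing the free generator $s'$ by $ses'$, the letter $s$ occurs exactly once in $z$.

A tight cycle for $z_\Gamma$ gives one for $z$, by letting the two alphabets act identically. Propositions 7 and 8 therefore give the following.

**Corollary 9.** *If $\Lambda$ maps to some $\mathrm{Mat}_r(D)$, then $z$ has a tight cycle over $D$. Otherwise none of $z_1,z_2,z$ has a cycle.*

For the assertion about $z$, note that a cycle $\tau$ for $z$ gives the cycle $\tau(1\otimes z_2)$ for $z_1$.

## 6. Completing matrices

Throughout this section, $L=L_1*L_2$ and $z=z_1z_2$, where the nonempty words $z_i\in L_i$ have no cycles over $D$. As before, $F=D[\langle x\rangle*L]$ and $w=xz$. Two subspaces *meet* if their intersection is nonzero.

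The next lemma is the reason for using two words. In a shortest derivation of a relation, at least one of their alphabets is not the last one used.

**Lemma 10.** *Let $Q,T$ be finitely generated left $D[t]$-modules on which $t$ is injective, with $T$ finite-dimensional. Put*
$$X_0=F^q\oplus(F\otimes_{D[w]}Q),\qquad X=X_0\oplus(F\otimes_{D[x]}T).$$
*Suppose the entries of a column $\theta\in X^m$ generate a submodule meeting $Q$. After multiplying $\theta$ by an invertible matrix over $F$, its entries lying in $X_0$ generate a submodule meeting $Q$.*

*Proof.* The ring $F$ is right free over $D[w]$ and over $D[x]$, on bases containing $1$. So $Q$ and $T$ embed in $X$. Multiplication by $z$ and by $z_2$ is injective on $Q$, since multiplication by $w$ is. We use induction on $\dim T$.

*A shortest derivation.* Put $L_0=\langle x\rangle$. Let $F_n$ be the span of $L_nL_{n-1}\cdots L_1$, with subscripts read modulo $3$, and let $F_0=D$. Choose a row $\xi\in F_n^m$ such that $\xi\theta$ is a nonzero element of one of the three *target spaces*
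$$zQ,\qquad z_2Q,\qquad T.$$
Take $n$ minimal, and then the degree of $\xi$ minimal. Write
$$\xi\theta=zu_1+z_2u_2+u'\qquad(u_1,u_2\in Q,\ u'\in T),$$
with exactly one term nonzero. Let $A$ be the quotient of $F$ by the right ideal generated by the entries of $\xi$, and let $a\in A$ be the class of $1$.

Lift this equation to a free presentation of $X$. The relations of $Q$ involve only polynomials in $w$, and those of $T$ only polynomials in $x$. Differentiating and using $a\xi=0$ gives an identity in $C(A,X)$:
$$a\,d\xi\,\theta=a\,dz\,u_1+a\,dz_2\,u_2+\tau\,dw+\tau'dx, \tag{6}$$
with $\tau\in A\otimes Q$ and $\tau'\in A\otimes T$. Put
$$\tau_1=\tau(x\otimes1)+a\otimes u_1,\qquad \tau_2=\tau_1(z_1\otimes1)+a\otimes u_2.$$
The right side of (6) is then
$$\bigl(\tau(1\otimes z)+\tau'\bigr)dx+\tau_1(1\otimes z_2)\,dz_1+\tau_2\,dz_2. \tag{7}$$
Applying $\partial$ to (6) and separating the summands of $X$ gives
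$$\tau(1\otimes w)=\tau_2(z_2\otimes1),\qquad \tau'(1\otimes x)=\tau'(x\otimes1)+a\otimes u'. \tag{8}$$

*Minimality of $n$.* Choose $i\in\{1,2\}$ with $i\not\equiv n\pmod3$. Let $n'$ be the largest positive index below $n$ that is congruent to $i$. Put $K=F_{n'}^m\theta$, or $K=0$ if there is no such index. Then $K$ is a $DL_i$-submodule meeting no target space.

For each letter $e$ of $L_i$, the coefficient of $de$ in $a\,d\xi\,\theta$ lies in $A\otimes K$. So the $dz_i$ term of (7) vanishes modulo $K$. The maps
$$z_2:Q\to X/K,\qquad z_1:z_2Q\to X/K$$
are injective. If $\tau_i$ were nonzero, this term would give a cycle for $z_i$ in $A\otimes(X/K)$. Hence $\tau_1=0$ or $\tau_2=0$.

If $\tau_2=0$, then $\tau=0$ by (8). Otherwise $\tau_1=0$ and $u_2\neq0$, so $u_1=0$. In both cases,
$$\tau(x\otimes1)=0,\qquad\text{and }\tau=0\text{ unless }u_2\ne0. \tag{9}$$

*Minimality of the degree.* Let $K'$ be the space of all $\xi'\theta$ with $\xi'\in F_n^m$ of smaller degree than $\xi$. It meets no target space. The coefficient of $dx$ in (6) gives
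$$\tau(1\otimes z)+\tau'\in A\otimes K'. \tag{10}$$

*Case $u'\ne0$.* By (9), $\tau=0$. Then (10) gives $\tau'=0$, and (8) gives $a=0$. So $\xi$ is right invertible, and we may assume that $\theta_1=u'$.

Apply the induction hypothesis to the remaining entries, with $T/D[t]u'$ in place of $T$. The resulting entries that lie in $X_0$ modulo $Fu'$ can be moved into $X_0$ by subtracting multiples of $\theta_1$. This proves the assertion.

*Case $u'=0$.* Apply $x\otimes1$ to (10). By (9), we get $\tau'(x\otimes1)\in A\otimes(K'\cap T)=0$. By (8) and the injectivity of $x$ on $T$, we have $\tau'=0$. Then (10) gives $\tau=0$.

Write $\xi\theta=gu$, with $g\in\{z,z_2\}$ and $0\ne u\in Q$. The first equation of (8) now reads $ag\otimes u=0$. Thus $g=\xi\kappa$ for some column $\kappa$ over $F$. By (6) and the Leibniz rule,
$$\xi(\theta-\kappa u)=0,\qquad a\,d\xi\,(\theta-\kappa u)=0.$$
These equations are preserved by changes of basis in $F^m$. So we may assume that the nonzero entries of $\xi$ are right linearly independent. Lemma 1 then gives $\theta_j=\kappa_ju$ whenever $\xi_j\ne0$. These entries lie in $X_0$ and generate $gu$. They therefore generate the nonzero element $wu\in Q$. ∎

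**Proposition 11.** *For every left invertible matrix $\Theta$ over $DM^0$, there is a $k$ such that $\varphi^k(\Theta)$ is completable.*

*Proof.* We may assume that $\Theta$ is a linear system in $P$. Put
$$S=\{s\in D[t]^r:s(w)b\in F\Theta\},\qquad Q=D[t]^r/S.$$
Using equivalences and powers of $\varphi$, we shall either complete $\Theta$ or strictly enlarge $S$, keeping $r$ fixed. Since $D[t]^r$ is noetherian, this proves the proposition.

**Step 1: make $t$ injective on $Q$.** We have $\varphi^k(y)=x^ky=yw^k$. So $\varphi^k(\Theta)$ is equivalent to the system obtained by adjoining generators $b'_i$ and rows $b'_i-w^kb_i$ for $i\le r$, and interpreting $c_i$ as $yb'_i$.

For this system, $S$ is replaced by $\{s:t^ks\in S\}\supseteq S$. For large $k$, multiplication by $t$ is injective on the new $Q$. Rename the generators so that again $c_i=yb_i$.

**Step 2: make a basis of $S(w)b$ part of the system.** Let the rows of $\Sigma$ be a basis of $S$, and write $\Sigma(w)b=\alpha\Theta$ with $\alpha$ over $F$. Let $A$ be the right module presented by $\alpha$, with generating row $a$. Let $B=P/F\Theta$, which contains $Q$.

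Differentiating $\Sigma(w)b=\alpha\Theta$ gives $\tau\,dw=0$ in $C(A,B)$. Here $\tau\in A\otimes Q$ is defined over $D[t]$ by $a\,d\Sigma\,b=\tau\,dt$, with $t$ acting as $w$.

The coefficient of $dx$ gives $\tau(1\otimes z)=0$. Hence $\tau(1\otimes w)=0$, and so $\tau=0$ by Step 1. The mirror form of Lemma 1 over $D[t]$ now gives $a=0$.

So $\alpha$ is right invertible. After invertible row operations over $F$, the system consists of the rows $\Sigma(w)b$ and a column $\theta$ of further rows.

**Step 3: enlarge $S$ or finish.** Write $Q\cong T\oplus D[t]^l$ with $T$ torsion. Then
$$X=P/(FS(w)b+FS(x)c)$$
has the form in Lemma 10. By (3), row operations over $DM^0$ let us replace the rows $\theta$ by any rows with the same images in $X$.

Suppose $F\theta$ meets $Q$ in $X$. Apply Lemma 10. Let $P_0\subseteq P$ be generated by all the $b_i$ and by lifts of a basis of the free summand $F^l$ of $F\otimes_{D[x]}Q$. Then $P_0$ maps onto $X_0$ with kernel $FS(w)b$.

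Replace the rows whose images lie in $X_0$ by lifts in $P_0$. Some combination of these rows is congruent modulo $FS(w)b$ to $s(w)b$, with $s\notin S$. So the new system has strictly larger $S$.

Suppose instead that $F\theta$ does not meet $Q$. Embed $Z=X/F\theta$ in an injective $F$-module $\hat Z$. It is also injective over $D[x]$, because $F$ is right flat over $D[x]$. Hence the map $s(w)b\mapsto s(x)c$, defined on $Q\subseteq\hat Z$, extends to a $D$-linear operator $y$ on $\hat Z$ with $yw=xy$.

This makes $\hat Z$ a $DM^0$-module in which the $b_i$ solve the system. Left invertibility forces all $b_i$, and hence all $c_i$, to vanish. Thus $Q=0$ and $Z=0$.

We may therefore take the rows $\Sigma(w)b$ to be $b_1,\dots,b_r$, and use them to delete all terms $c_i=yb_i$. Since $Z=0$, the resulting matrix is left invertible over the fir $F$. So it is completable. ∎

## 7. Proofs of Theorem B and Corollary C

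### The sequence $\omega$

For a finite presentation of $\Lambda$, let $z$ be the word of §5. Let $\mathcal D_\Lambda$ be the class of division rings satisfying condition 4 of Theorem B. This class is closed under ultraproducts, because $\Lambda$ is finitely presented. By Corollary 9, Proposition 11 applies to every $D\in\mathcal D_\Lambda$.

For each $m$ there is a number $k(\Lambda,m)$ with the following property:

> Let $D\in\mathcal D_\Lambda$, and let $\Psi\Theta=I$ over $DM^0(z)$. Suppose both matrices have at most $m$ rows and columns and are supported on words of length at most $m$. Then $\varphi^{k(\Lambda,m)}(\Theta)$ is completable.

Otherwise, choose a counterexample $(D_k,\Psi_k,\Theta_k)$ for each exponent $k$. Only finitely many words occur. So a nonprincipal ultraproduct gives $D\in\mathcal D_\Lambda$ and matrices with $\Psi\Theta=I$ over $DM^0(z)$.

Some $\varphi^j(\Theta)$ is completable. A completion and its inverse involve finitely many coefficients. By Łoś's theorem, $\varphi^j(\Theta_k)$ is completable for infinitely many $k$. For $k\ge j$ this is a contradiction.

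Enumerate the finite ring presentations as $\Lambda_1,\Lambda_2,\dots$. Build $\omega$ from blocks, the $i$th consisting of $k_i\ge1$ copies of $\varphi$ followed by one $\psi$. If $n_i$ terms precede that block, choose
$$k_i\ge k(\Lambda_j,\ i\,2^{n_i})\qquad\text{for all }j\le i.$$

### Proof of Theorem B

The implications $1\Rightarrow2\Rightarrow3$ hold for all rings. The implication $3\Rightarrow4$ follows from Corollary 9 and Proposition 2.

Assume 4. Then $z$ has no cycle, by Corollary 9. Let $\Psi\Theta=I$ over $DM_\Lambda$. This equation holds at some finite stage, and each of $\varphi,\psi$ at most doubles word length. So for large $i$, the sizes of the matrices and the lengths of their words at stage $n_i$ are at most $i\,2^{n_i}$.

The $i$th block of $\omega$ then makes $\Theta$ completable. By Corollary 4, $DM_\Lambda$ is a semifir. ∎

The special choice of $\omega$ was used only to prove freeness. Conditions 2–4 are equivalent for every $\omega$, including the alternating one.

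### Proof of Corollary C

(a) If $\mathcal C$ is a finite set of primes with product $n$, take $\Lambda=\mathbb Z[1/n]$.

If $0\in\mathcal C$, take the free product $M$ of the monoids $M_{\mathbb Z/p}$ for the primes $p\notin\mathcal C$. Coproducts of semifirs over $D$ are semifirs, by Cohn's theorem (see [4, §11.2]). So $DM$ is a semifir when $\operatorname{char}D\in\mathcal C$. Otherwise $DM$ retracts onto a ring with nonzero $\operatorname{Tor}_2$, and so has nonzero $\operatorname{Tor}_2$ itself.

(b) The Baumslag–Solitar group $H=\langle a,b\mid ab^2a^{-1}=b^3\rangle$ is torsion-free and not residually finite. Choose $g\ne1$ that is trivial in every finite quotient, and put
$$\Lambda=\mathbb ZH\langle c\rangle/\bigl((g-1)c-1\bigr).$$
Finitely generated linear groups over fields are residually finite, by Malcev's theorem. So $g$ is trivial in every matrix representation of $H$ over a field, and $\Lambda$ has no such representation.

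On the other hand, group algebras of torsion-free one-relator groups embed in division rings [12]. So $\Lambda$ maps to a division ring containing $\mathbb QH$.

(c) Given a finitely presented group $H$ with generators $h_i$, put
$$\Lambda=\mathbb ZH\langle c_i\rangle\Big/\Bigl(\sum(h_i-1)c_i-1\Bigr).$$
If $H$ has a nontrivial finite quotient, it has a nontrivial finite-dimensional irreducible rational representation $V$. Then $\sum(h_i-1)V=V$, so the action extends to $\Lambda$.

Conversely, a rational matrix representation of $\Lambda$ is nontrivial on $H$. By Malcev's theorem, $H$ then has a nontrivial finite quotient.

Thus $\mathbb QM_\Lambda$ is a semifir exactly when $H$ has no nontrivial finite quotient. Bridson and Wilton [5] proved that this property of $H$ is undecidable. ∎
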